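\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\U}{{\cal U}}
\newcommand{\K}{{\cal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\supp}{\mathop{\rm supp}}
\title{On approximation of locally compact groups by finite quasigroups and semigroups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is known from the work of Glebsky and Gordon that finite left quasigroups approximate every locally compact group, that finite quasigroups approximate only unimodular groups, and that finite semigroups approximate no more groups than finite groups do. In this paper the three results receive short elementary proofs. The first follows from an exchange property of a largest separated set, the second from one counting inequality, and the third from the choice of a minimal bi-ideal. Covering numbers, nonstandard analysis and the structure theory of semigroups are not needed. We also show that the theorem of Glebsky and Gordon on invariant functionals, when applied to one-sided quasigroups, requires a hypothesis that its original proof uses tacitly.
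\end{abstract}

\section{Introduction}

Approximation of topological groups by finite groups goes back to Gordon \cite{Gor}; the discrete case was studied by Vershik and Gordon \cite{VG}. Glebsky and Gordon \cite{GG} replaced the finite groups by other finite systems with one binary operation. They showed that every locally compact group is approximable by finite left quasigroups, that such approximations produce an invariant integral, and that approximability by finite semigroups and by finite groups are equivalent. These are Theorems 1--3 of \cite{GG}, and we keep their numbers. All comparisons below refer to that preprint; for the journal version see \cite{GG2}. The integral shows that a group approximable by finite two-sided quasigroups is unimodular. The converse, which is not treated here, was obtained in \cite{GGR}. In \cite{GGH} the results of \cite{GG} were applied to locally compact fields.

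In this paper we simplify the proofs of all three theorems.

The proof of Theorem~\ref{groupappr} in \cite{GG} passes to a larger compact set and a smaller neighborhood, takes a cover of least size, and verifies the condition of Hall's marriage theorem by means of two propositions on covering numbers. We keep Hall's theorem, but apply it to a largest separated subset of the given compact set. A single inequality then gives both the density of this subset and Hall's condition. The use of matchings in invariant integration goes back to Maak \cite{Maak} (see also \cite[Chapter 1]{MS}), and largest separated sets were used to compute the Haar measure of compact groups in \cite{PSZ}. The inequality itself is a familiar property of maximum independent sets in graphs \cite{Berge}.

In Theorem~\ref{functional} we use the functional of \cite{GG}, a limit of normalized counting measures. Its boundedness and its invariance are established there by separate chains of estimates in a hyperfinite model. Here both are read off from Lemma~\ref{count}.

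The proof of Theorem~\ref{semigroups} in \cite{GG} involves a saturated nonstandard universe, a maximal chain of ideals, a Rees quotient, and Rees' description of finite $0$-simple semigroups. We use none of these and find the required group directly inside one finite semigroup. The only fact needed is that a nonempty finite cancellative semigroup is a group. Bi-ideals and their connection with subgroups are due to Good and Hughes \cite{GH}; ideals that are minimal relative to a given subset were studied in \cite{Abr}.

One qualification is necessary. For one-sided quasigroups, Theorem~2 of \cite{GG} is false as printed (Proposition~\ref{example} below). Its proof uses the equality $A\circ x=A$, which can fail in a left quasigroup $A$. We prove the theorem under a hypothesis weaker than this equality. The assertions about groups and two-sided quasigroups are obtained with no added hypothesis.

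\section{Formulation of the main results}

An {\it algebra} is a nonempty set with one binary operation. A locally compact algebra $(A,\circ)$ is assumed to be Hausdorff, with continuous operation. The following definitions are those of \cite{GG}. There a finite algebra is mapped into $A$ by an injection. We identify it with its image, so it is a finite subset $H\subseteq A$ with an operation $\odot$ of its own.

\begin{Def}\label{approx}
Let $C\subseteq A$ be compact and let $\U$ be a finite open cover of $C$. We call $(H,\odot)$ a $(C,\U)$-approximation of $A$ if
\begin{enumerate}
\item $H$ meets every member of $\U$ that meets $C$;
\item whenever $x,y\in H\cap C$ and $x\circ y\in C$, some member of $\U$ contains both $x\odot y$ and $x\circ y$.
\end{enumerate}
The algebra $A$ is approximable by a class $\K$ of finite algebras if for all $C$ and $\U$ it has a $(C,\U)$-approximation isomorphic to a member of $\K$.
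\end{Def}

In a locally compact group $G$ we write products by juxtaposition and denote the unit by $e$.

\begin{Def}\label{grapprox}
Let $C\subseteq G$ be compact and let $U$ be a neighborhood of $e$. We call $(H,\odot)$ a $(C,U)$-approximation of $G$ if
\begin{enumerate}
\item $C\subseteq HU$;
\item $x\odot y\in xyU$ whenever $x,y\in H\cap C$ and $xy\in C$.
\end{enumerate}
\end{Def}

These conditions become stronger when $C$ grows or $U$ shrinks. For symmetric $U$ the first one says that $H$ meets $cU$ for each $c\in C$.

\begin{Prop}\label{equiv}
The group $G$ is approximable by $\K$ iff for all $C$ and $U$ it has a $(C,U)$-approximation isomorphic to a member of $\K$.
\end{Prop}

{\bf Proof.} Given $U$, take a finite cover $\U$ of $C$ by open sets $W$ with $W^{-1}W\subseteq U$. Then every $(C,\U)$-approximation is a $(C,U)$-approximation. Conversely, given $\U$, Lebesgue's covering lemma provides a symmetric $U$ such that each $cU$, $c\in C$, lies in a member of $\U$. Shrink $U$ so that every member of $\U$ meeting $C$ contains one of these sets. Then every $(C,U)$-approximation is a $(C,\U)$-approximation. $\Box$

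\begin{Def}\label{quasi}
\begin{enumerate}
\item An algebra is an $l$-quasigroup if all the maps $x\mapsto a\circ x$ are bijective. In a locally compact $l$-quasigroup the solution $x$ of $a\circ x=b$ is required to depend continuously on $(a,b)$.
\item The $l$-cancellation law holds if for each $a$ there is an element $b_a$ with $b_a\circ(a\circ x)=x$ for all $x$.
\item The same conditions on the opposite operation define $r$-quasigroups and the $r$-cancellation law. A quasigroup is an $l$-quasigroup that is also an $r$-quasigroup.
\end{enumerate}
\end{Def}

Definition~\ref{approx} is unchanged when both operations are replaced by their opposites. Hence each statement on $r$-quasigroups below follows from the one on $l$-quasigroups.

\begin{Th}\label{groupappr}
Every locally compact group is approximable by finite $l$-quasigroups, and also by finite $r$-quasigroups.
\end{Th}

The proof is given in Section 3.

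Let $C_0(A)$ be the space of continuous real functions on $A$ with compact support. Put $l_af(x)=f(a\circ x)$ and $r_af(x)=f(x\circ a)$. A linear functional $I$ on $C_0(A)$ is called {\it bounded} if for each compact $K$ there is a constant $n_K$ such that $|I(f)|\le n_K\max|f|$ whenever $\supp f\subseteq K$.

\begin{Th}\label{functional}
\begin{enumerate}
\item Let a locally compact $l$-quasigroup $A$ with the $l$-cancellation law be approximable by finite $l$-quasigroups. Suppose that
\begin{equation}\label{return}
\mbox{some compact set $D\subseteq A$ meets $A\circ x$ for every $x\in A$.}
\end{equation}
Then there is a nonzero positive bounded linear functional $I$ on $C_0(A)$ such that
\begin{equation}\label{inv}
I(l_af)\le I(f)\qquad(a\in A,\ 0\le f\in C_0(A)).
\end{equation}
The same is true with left and right interchanged.
\item Let a locally compact quasigroup $A$ with both cancellation laws be approximable by finite quasigroups. Then there is such a functional satisfying both (\ref{inv}) and $I(r_af)\le I(f)$.
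\end{enumerate}
\end{Th}

Condition (\ref{return}) holds if $A$ is compact. It also holds, with $D$ a single point, if $A\circ x=A$ for all $x$, and thus in every group and every quasigroup. It cannot be omitted.

\begin{Prop}\label{example}
There is a locally compact $l$-quasigroup with the $l$-cancellation law that is approximable by finite $l$-quasigroups, but has no nonzero positive linear functional satisfying (\ref{inv}).
\end{Prop}

Theorem~\ref{functional} is proved in Section 4, and Proposition~\ref{example} in Section 6.

\begin{Cor}
If finite quasigroups approximate a locally compact group, then this group is unimodular.
\end{Cor}

{\bf Proof.} Apply the inequalities of Theorem~\ref{functional}(2) to $a$ and then to $a^{-1}$. They become equalities, so $I$ is both a left and a right Haar integral. $\Box$

\begin{Th}\label{semigroups}
For a locally compact group, approximability by finite semigroups is equivalent to approximability by finite groups.
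\end{Th}

The proof is given in Section 5. Sections 3--6 are independent of one another.

\section{Proof of Theorem~\ref{groupappr}}

We use Hall's theorem \cite{Hall}: {\it a finite family of finite sets $(F_p)_{p\in P}$ has pairwise distinct representatives $x_p\in F_p$ provided that $|\bigcup_{p\in Y}F_p|\ge|Y|$ for all $Y\subseteq P$.}

Let $C\ne\emptyset$ be compact and let $U$ be a symmetric neighborhood of $e$. Call a set {\it separated} if $x^{-1}y\notin U$ for any two distinct points $x,y$ of it. Left translates of separated sets are separated. Finitely many open sets $W$ with $W^{-1}W\subseteq U$ cover $C$, and each contains at most one point of a separated set. So $C$ has a separated subset $H$ of largest cardinality.

For any separated $X\subseteq C$, the disjoint union $(H\setminus XU)\cup X$ is again a separated subset of $C$. It is no larger than $H$, whence
\begin{equation}\label{exchange}
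|H\cap XU|\ge|X|.
\end{equation}

For one-point sets $X$ this gives $C\subseteq HU$. Now fix $g\in H$ and put $P=\{h\in H: gh\in C\}$. For $X=gY$ with $Y\subseteq P$, inequality (\ref{exchange}) is Hall's condition for the family $(H\cap ghU)_{h\in P}$. Thus there is an injection $P\to H$ that sends each $h$ into $ghU$. Extend it to a permutation of $H$, and denote this permutation by $h\mapsto g\odot h$. Doing so for each $g$, we obtain an $l$-quasigroup $(H,\odot)$ that is a $(C,U)$-approximation of $G$. $\Box$

\section{Proof of Theorem~\ref{functional}}

Consider the triples $i=(C,\Phi,\delta)$, where $C\subseteq A$ is compact, $\Phi\subseteq C_0(A)$ is finite and $\delta>0$. Direct them by letting $C$ and $\Phi$ increase and $\delta$ decrease. For each $i$, cover $C$ by finitely many open sets on which all functions of $\Phi$ oscillate by less than $\delta$, and let the finite $l$-quasigroup $H_i$ be a corresponding approximation. This net has two properties.

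\begin{itemize}
\item[(a)] Each nonempty open set $W$ meets $H_i$ for all large $i$. Indeed, take $w\in W$ and $f\in C_0(A)$ vanishing outside $W$ with $f(w)=1$. It suffices that $w\in C$, $f\in\Phi$ and $\delta<1$.
\item[(b)] Given $f\in C_0(A)$, a compact $L$ and $\e>0$, for all large $i$ we have $|f(x\odot y)-f(x\circ y)|<\e$ for all $x,y\in H_i\cap L$. It suffices that $L\cup(L\circ L)\subseteq C$, $f\in\Phi$ and $\delta<\e$.
\end{itemize}

Put $S_i(f)=\sum_{x\in H_i}f(x)$.

\begin{Lm}\label{count}
Let $a\in A$, $0\le f\in C_0(A)$, $\e>0$, and let $K$ be compact. Then for all large $i$
\begin{equation}\label{key}
\sum_{x\in H_i\cap K}f(a\circ x)\le S_i(f)+\e\,|H_i\cap K|.
\end{equation}
\end{Lm}

{\bf Proof.} Since $K$ is compact, $a$ has a compact neighborhood $N$ such that $|f(a\circ x)-f(b\circ x)|<\e/2$ for $b\in N$, $x\in K$. For large $i$ there is $b\in H_i\cap N$ by (a), and (b) with $L=N\cup K$ gives $f(a\circ x)\le f(b\odot x)+\e$ for all $x\in H_i\cap K$. Sum over $x$ and note that the points $b\odot x$ are distinct. $\Box$

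\medskip
{\bf Proof of the theorem.} Fix $0\le\f\in C_0(A)$ with $\f>2$ on $D$. By (\ref{return}) the open sets $\{x:\f(a\circ x)>2\}$, $a\in A$, cover $A$. Given a compact $K$, choose $n=n_K\ge1$ of them that cover $K$. Add the $n$ corresponding inequalities (\ref{key}), with $f=\f$ and $\e=1/n$. We get $2|H_i\cap K|\le nS_i(\f)+|H_i\cap K|$, that is,
\begin{equation}\label{bound}
|H_i\cap K|\le n_KS_i(\f)\quad\mbox{for all large }i.
\end{equation}
Also $S_i(\f)>0$ for large $i$, by (a). Take an ultrafilter $\omega$ on the index set that contains all the sets $\{i:i\ge i_0\}$, and put
$$
I(f)=\lim_\omega\frac{S_i(f)}{S_i(\f)}.
$$
By (\ref{bound}) the limit is finite and $I$ is bounded. Clearly $I$ is linear and positive, and $I(\f)=1$.

Let $f\ge0$ and $a\in A$. By the cancellation law, $l_af$ vanishes outside the compact set $K=b_a\circ\supp f$. For this $K$ the left side of (\ref{key}) is $S_i(l_af)$. Dividing by $S_i(\f)$ and using (\ref{bound}), we obtain $I(l_af)\le I(f)+\e n_K$ for every $\e>0$. This proves part 1.

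In part 2 condition (\ref{return}) is automatic, and we choose the $H_i$ to be quasigroups. Lemma~\ref{count} then holds with $f(x\circ a)$ as well, by the same proof. So the preceding paragraph applies to $r_af$, with the same $I$. $\Box$

\section{Proof of Theorem~\ref{semigroups}}

Only one implication needs proof. Suppose that $G$ is approximable by finite semigroups, and let $C$ and $U$ be given. We may assume that $C$ is a compact symmetric neighborhood of $e$. By compactness we can first shrink $U$, and then choose a neighborhood $V$ of $e$, so that both are symmetric and
$$
g^{-1}UgU\subseteq C\quad(g\in C^2),\qquad a^{-1}VaV^2\subseteq U\quad(a\in C).
$$
In particular $V\subseteq U\subseteq U^2\subseteq C$. Let a finite semigroup $(S,\odot)$ be a $(C^8,V)$-approximation of $G$. We show that a subgroup of $S$ is a $(C,U)$-approximation.

A {\it bi-ideal} of $S$ is a subsemigroup $T$ with $T\odot S\odot T\subseteq T$. If $T$ is a bi-ideal and $t\in T$, then by associativity $t\odot T$ and $T\odot t$ are bi-ideals contained in $T$. The bi-ideal $S$ meets $C$, since it meets $V$. Let $T$ be {\it minimal among the bi-ideals that meet $C$}, and fix $a\in T\cap C$.

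First we check that
\begin{equation}\label{dense}
T\cap gU\ne\emptyset\quad\mbox{for all }g\in C^2.
\end{equation}
Since $a^{-1}ga^{-1}\in C^4$, there is $y\in S\cap a^{-1}ga^{-1}V\subseteq C^5$. Then $y\odot a\in yaV\subseteq C^7$, and therefore
$$
a\odot y\odot a\in ayaV^2\subseteq g\,a^{-1}VaV^2\subseteq gU.
$$
This element lies in $T$, which proves (\ref{dense}).

Now put
$$
H=\{t\in T:\ t\odot T=T\odot t=T\}.
$$
We claim that $T\cap C^2\subseteq H$. Given $t\in T\cap C^2$, use (\ref{dense}) to choose $z\in T\cap t^{-1}U$. Then
$$
t\odot z\in UV\subseteq C,\qquad z\odot t\in t^{-1}UtV\subseteq C.
$$
So the bi-ideals $t\odot T$ and $T\odot t$ meet $C$, and by minimality both equal $T$.

For $c\in C$ we have $cU\subseteq C^2$. Hence $H$ meets $cU$, by (\ref{dense}) and the claim. By its definition $H$ is closed under $\odot$, and multiplication by an element of $H$ on either side permutes the finite set $T$. Thus $H$ is a nonempty finite cancellative semigroup, that is, a group. It inherits condition 2 of Definition~\ref{grapprox} from $S$. $\Box$

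\section{Proof of Proposition~\ref{example}}

We arrange that each piece of the space has infinitely many disjoint translates in a compact set. Group actions without invariant Radon measures were constructed on this principle by Matui and R{\o}rdam \cite[Section 4]{MR}.

Let $\Omega$ be the Cantor space of infinite binary words, let $X_n=\{n\}\times\Omega$, and let $A$ be the topological sum of the $X_n$, $n\ge0$. For $m=2^n(2k+1)$ with $n,k\ge0$, let $\sigma_m$ be the homeomorphism of $A$ that interchanges $(n,w)$ with $(n+1,0^k1w)$ for every $w\in\Omega$ and fixes all other points. Let $\sigma_0$ be the identity. Define
$$
(m,v)\circ y=\sigma_m(y).
$$
This operation is continuous and satisfies $a\circ(a\circ y)=y$. So $A$ is a locally compact $l$-quasigroup with the $l$-cancellation law.

To prove approximability it is enough to include each nonempty finite set $F\subseteq A$ in a finite subalgebra, since $F$ can be chosen to meet all nonempty members of a given finite cover. Let $F\subseteq A_N=X_0\cup\dots\cup X_N$. As $n+1\le2^n(2k+1)$, the maps $\sigma_0,\dots,\sigma_N$ preserve $A_N$. Join two distinct points of $A_N$ by an edge if one of these maps interchanges them. All degrees are at most $N$, and edges join consecutive levels. A point of $X_{n+1}$ has at most one neighbor in $X_n$, because the word $0^k1w$ determines $k$ and $w$. So a simple path consists of at most $N$ steps down followed by at most $N$ steps up, and all components of the graph are finite. The union of the components that meet $F$ is a finite subalgebra, and it is an $l$-quasigroup.

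Finally, let a positive linear functional $I$ satisfy (\ref{inv}). For fixed $n$ the compact open sets $B_k=\sigma_{2^n(2k+1)}(X_n)$, $k\ge0$, are pairwise disjoint subsets of $X_{n+1}$. Applying (\ref{inv}) to their characteristic functions, we get $I(\chi_{X_n})\le I(\chi_{B_k})$. Hence $r\,I(\chi_{X_n})\le I(\chi_{X_{n+1}})$ for every positive integer $r$. Thus $I(\chi_{X_n})=0$ for all $n$, and $I=0$ by positivity. $\Box$

\end{document}
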